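\documentclass{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\hC}{\hat{\CC}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Valence of logharmonic polynomials]{A short proof of the valence bound for logharmonic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khavinson, Lundberg, and Perry proved that a product $p(z)\ol{q(z)}$ of polynomials with $\deg p=n>1$ and $\deg q=1$ takes no value more than $3n-1$ times, as conjectured by Bshouty and Hengartner. We give a short, self-contained proof. After a normalization, the preimages correspond to the points where $n$ real functions of one real variable equal $1$. A count in the manner of Rolle's theorem then replaces both the argument principle for harmonic maps and the reduction to nonsingular zeros. The only dynamical input is an easy case of Fatou's theorem, which we prove. We also shorten the proof of the same authors' bound $n^2+m^2$ for $\deg q=m$.
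\end{abstract}

\subjclass[2020]{30C55, 30C15, 37F10}

\maketitle

\section{Introduction}

A \emph{logharmonic polynomial} is a function $p(z)\ol{q(z)}$, where $p$ and $q$ are analytic polynomials. In 2000, W. Hengartner asked how often such a function can take a value (see \cite[Sec.~1]{KLP} for the history and the original sources).

\begin{prob}[Hengartner]
Suppose that $\deg p=n$, $\deg q=m$, and $p/q$ is not constant. How many solutions can the equation $p(z)\ol{q(z)}=w$ have?
\end{prob}

Bshouty and Hengartner conjectured that the answer for $m=1$ is $3n-1$. The upper bound is the main theorem of Khavinson, Lundberg, and Perry \cite[Thm.~1.3]{KLP}, and the purpose of this note is to give a simpler proof of it.

\begin{thm}\label{thm:main}
If $\deg p=n>1$ and $\deg q=1$, then $p(z)\ol{q(z)}$ takes each value $w\in\CC$ at no more than $3n-1$ points.
\end{thm}

Lazebnik and Lundberg \cite{LL} have since shown that $3n-1$ is attained for every $n>1$. For arbitrary degrees, \cite[Thm.~1.5]{KLP} gives the following estimate, which we also reprove.

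\begin{thm}\label{thm:general}
If $\deg p=n\ge1$, $\deg q=m\ge1$, and $p/q$ is not constant, then $p(z)\ol{q(z)}$ takes each value $w\in\CC$ at no more than $n^2+m^2$ points.
\end{thm}

\subsection{Related valence problems}

The proof of Theorem \ref{thm:main} in \cite{KLP} follows the method that Khavinson and \'Swi\k{a}tek \cite{KS} introduced for the equation $p(z)=\ol z$, and that Khavinson and Neumann \cite{KN} extended to $r(z)=\ol z$ with $r$ rational. It rests on four quoted results:
\begin{enumerate}
\item Fatou's theorem on attracting fixed points, for anti-rational maps;
\item the argument principle for harmonic maps with poles \cite{ST};
\item the density of maps without singular zeros \cite{KN};
\item the openness of the set of values that a harmonic map takes most often \cite{BE}.
\end{enumerate}
The last two are needed because (2) does not allow singular zeros. One can instead admit such zeros, at the cost of a local analysis of them and of Fatou's theorem for neutral fixed points; compare \cite{KS}, \cite{LSL}, \cite{LS}.

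Lee and Makarov \cite[Sec.~1.4]{LM} state, as a generalization of \cite{KS} and \cite{KN}, that $r(z)=\ol z$ has at most $3d+2\nu-3$ solutions when $r$ has degree $d\ge 2$ and $\nu$ distinct poles. This contains Theorem \ref{thm:main}, since $p(z)\ol z=1$ becomes $p(1/\zeta)=\ol\zeta$ under $\zeta=1/z$. Recently Lundberg, Rosen, and Zhang \cite{LRZ} used the Kronheimer--Mrowka theorem to obtain the bound $(4m+1)n-5m$ for any polynomial in $z,\ol z$ of bidegree $(n,m)$, $n>m\geq 1$, with finitely many zeros. For $m=1$ this gives $5n-5$. None of these results is used below.

\subsection{Proof techniques}

A solution of $p(z)\ol z=1$ is a root of the \emph{analytic} polynomial $p(z)-tz$, where $t=|z|^{-2}$. We let $t>0$ vary freely, follow the $n$ roots $z_j(t)$, and ask when $h_j(t)=t|z_j(t)|^2$ equals $1$. Between two consecutive such times, $h_j$ must fall through one of the levels $1\pm\varepsilon$. Each fall produces an attracting fixed point of $z\mapsto(1\pm\varepsilon)/\ol{p(z)}$, and each of these two maps has at most $n$ of them. This count takes the place of (2), (3), and (4) together. It never asks whether a solution of the original equation is singular.

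The bound on attracting fixed points is not new. Its proof below is Fatou's classical argument with inverse branches (see \cite[\S8]{Milnor} for the theorem). Its use in valence problems is due to \cite{KS}, and counting the critical point at infinity only once is the key observation of \cite{KLP}. Comparing two opposite perturbations is also a known device; see \cite[Lemma 3.1]{LRZ}, where it is applied locally at a degenerate zero. Real-variable methods have been used to count zeros in explicit families, for instance in \cite{Brooks} and \cite[Sec.~4]{LRZ}. What we have not found in the literature is the reduction to the functions $h_j$ for an arbitrary $p$, and the resulting global count.

For Theorem \ref{thm:general} we keep the resultant used in \cite{KLP}. The simplification lies in showing that it does not vanish identically, which we do without manipulating the Sylvester matrix.

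\subsection{Outline of the paper}
Section \ref{sec:linear} proves Theorem \ref{thm:main}, and Section \ref{sec:general} proves Theorem \ref{thm:general}. The two sections are independent.

\section{Root curves and the case $m=1$}\label{sec:linear}

\subsection{Preliminaries}

Throughout this section, $p$ is a polynomial of degree $n\ge2$.

\subsubsection{Attracting solutions}
Let $s>0$. We call a solution of $p(z)\ol z=s$ \emph{attracting} if $|zp'(z)|<|p(z)|$.

\begin{lemma}\label{lem:Fatou}
The equation $p(z)\ol z=s$ has finitely many solutions, and at most $n$ of them are attracting.
\end{lemma}

\begin{proof}
The solutions are the fixed points of the map $f(z)=s/\ol{p(z)}$ of the sphere $\hC$. They are finite in number because $f\circ f$ is a rational function of degree $n^2>1$. At a solution $a$ we have
\[
|f_{\ol z}(a)|=\frac{s\,|p'(a)|}{|p(a)|^2}=\frac{|ap'(a)|}{|p(a)|}.
\]
The critical points of $f$ are $\infty$ and the zeros of $p'$, so there are at most $n$ of them.

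Suppose that $a_0,\dots,a_n$ are distinct attracting solutions. For small $\rho>0$, the disks $D_i=\{|z-a_i|<\rho\}$ are disjoint and $f(D_i)\subset D_i$. An orbit of $f$ therefore visits at most one disk, so some disk, say $D_0$, is missed by the orbits of all critical points. In particular, $\lambda=|f_{\ol z}(a_0)|$ satisfies $0<\lambda<1$.

For even $k$, the iterate $f^k$ is a rational function with no critical value in $D_0$. Hence it has a holomorphic inverse branch $g:D_0\to\hC$ with $g(a_0)=a_0$ and $|g'(a_0)|=\lambda^{-k}$. This branch omits $D_1$, because $f^k(D_1)\subset D_1$. So $1/(g-a_1)$ is holomorphic and bounded by $1/\rho$ in $D_0$, and Cauchy's estimate at $a_0$ gives
\[
\frac{\lambda^{-k}}{|a_0-a_1|^2}\le\frac1{\rho^2}.
\]
This fails for large $k$.
\end{proof}

\subsubsection{The roots of $p(z)-tz$}
Let $E$ be the set of $t>0$ for which $p(z)-tz$ has a multiple root. Such a root solves the degree $n$ equation $zp'(z)=p(z)$ and determines $t=p'(z)$, so $E$ is finite. On each interval of $(0,\infty)\setminus E$, the roots form $n$ real-analytic functions of $t$. By continuity of roots, these functions can be joined across the points of $E$. We obtain continuous functions $z_1(t),\dots,z_n(t)$ on $(0,\infty)$ that list the roots with multiplicity. Put
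\begin{equation}\label{eq:h}
h_j(t)=t\,|z_j(t)|^2=p(z_j(t))\,\ol{z_j(t)}.
\end{equation}

Call a level $s>0$ \emph{regular} if $h_j(t)=s$ always implies that $t\notin E$ and $h_j'(t)\ne0$. All but countably many levels are regular, since a real-analytic function on an interval is either constant or has isolated critical points. A \emph{descent at level $s$} is a pair $(j,t)$ with $t\notin E$, $h_j(t)=s$, and $h_j'(t)<0$.

\begin{prop}\label{prop:descents}
There are at most $n$ descents at each level $s>0$.
\end{prop}

\begin{proof}
Differentiating $p(z_j)=tz_j$ at a point $t\notin E$ gives $p'(z_j)z_j'=z_j+tz_j'$. Taking squared moduli,
\[
|p'(z_j)|^2|z_j'|^2=|z_j|^2+2t\operatorname{Re}(\ol{z_j}\,z_j')+t^2|z_j'|^2=h_j'+t^2|z_j'|^2 .
\]
At a descent we therefore have $|p'(z_j)|<t=|p(z_j)/z_j|$. By \eqref{eq:h}, the point $z=z_j(t)$ is then an attracting solution of $p(z)\ol z=s$. This point determines $t=s/|z|^2$, and it determines $j$ because the roots are simple for $t\notin E$. Now apply Lemma \ref{lem:Fatou}.
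\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $w=0$, the solutions are the zeros of $p$ and $q$, and there are at most $n+1$. If $w\ne0$, we translate the zero of $q$ to the origin and absorb the constants into $p$, so that the equation becomes
\begin{equation}\label{eq:reduced}
p(z)\ol z=1.
\end{equation}
Let $N$ be the number of solutions, which is finite by Lemma \ref{lem:Fatou}, and let $T_j=\{t>0:h_j(t)=1\}$. Each $t\in T_j$ equals $|z|^{-2}$ for the solution $z=z_j(t)$, so $T_j$ is finite. Conversely, each solution $z$ satisfies $p(z)=tz$ with $t=|z|^{-2}$, so $z=z_j(t)$ for some $j$ with $t\in T_j$. Thus $N\le\sum_j\#T_j$.

\emph{Step 1: counting gaps.}
Fix $\tau$ larger than all points of the sets $T_j$, and so large that $|p(z)|<\sqrt\tau=|\tau z|$ on the circle $|z|=1/\sqrt\tau$. By Rouch\'e's theorem, $p(z)-\tau z$ has a root inside this circle. After renumbering, we may assume $h_1(\tau)<1$.

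A \emph{gap} of $h_j$ is an open interval between consecutive points of $T_j$ if $j\ge2$, or of $T_1\cup\{\tau\}$ if $j=1$. Then $h_1$ has $\#T_1$ gaps and every other $h_j$ has at least $\#T_j-1$. In total there are at least $N-(n-1)$ gaps.

\emph{Step 2: every gap contains a descent.}
If $(a,b)$ is a gap of $h_j$ and $c$ is its midpoint, then
\[
h_j(a)=1,\qquad h_j(c)\ne1,\qquad h_j(b)\le1 .
\]
Choose $\varepsilon\in(0,1)$ smaller than each of the finitely many numbers $|h_j(c)-1|$, and such that both levels $1\pm\varepsilon$ are regular. For each gap, either
\[
h_j(a)>1-\varepsilon>h_j(c)\qquad\text{or}\qquad h_j(c)>1+\varepsilon>h_j(b).
\]
At the first point of $[a,c]$, respectively $[c,b]$, where $h_j$ reaches the level in question, we have $h_j'\le0$, and hence $h_j'<0$ by regularity. So each gap contains a descent at level $1-\varepsilon$ or $1+\varepsilon$. The gaps of a given $h_j$ are disjoint, so these descents are distinct. Proposition \ref{prop:descents} now gives
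\[
N-(n-1)\le n+n,
\]
that is, $N\le 3n-1$. \qed

\begin{remark}
A small example shows how singular solutions are counted. For $p(z)=z(3-z)/4$ we may take $z_1=0$ and $z_2=3-4t$, so that $h_2(t)=t(3-4t)^2$. This function touches the level $1$ from below at $t=1/4$ and crosses it upward at $t=1$. The corresponding solutions of \eqref{eq:reduced} are $z=2$, which is singular, and $z=-1$. There is no descent at level $1$ itself, but the gap $(1/4,1)$ contains one at level $1-\varepsilon$.
\end{remark}

\section{The bound for arbitrary degrees}\label{sec:general}

We use one standard fact: two polynomials in one variable, with nonzero leading coefficients, have a common root if and only if their Sylvester determinant is zero.

\begin{proof}[Proof of Theorem \ref{thm:general}]
The value $w=0$ is taken at most $n+m$ times, so after rescaling $p$ we may assume $w=1$. Write $p^*(\zeta)=\ol{p(\ol\zeta)}$ and $q^*(\zeta)=\ol{q(\ol\zeta)}$. Let $R(z)$ be the Sylvester determinant, with respect to $\zeta$, of
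\begin{equation}\label{eq:pair}
p(z)q^*(\zeta)-1\qquad\text{and}\qquad q(z)p^*(\zeta)-1 .
\end{equation}
It has $n$ rows whose entries have degree at most $n$ in $z$, and $m$ rows whose entries have degree at most $m$. Hence $\deg R\le n^2+m^2$. If $p(z)\ol{q(z)}=1$, then $p(z)q(z)\neq0$ and $\zeta=\ol z$ is a common root of \eqref{eq:pair}, so $R(z)=0$. It remains to show that $R\not\equiv0$.

Suppose that $R\equiv0$. Then for every $z$ with $p(z)q(z)\ne0$, the polynomials \eqref{eq:pair} have a common root $\zeta$. It satisfies
\[
p^*(\zeta)q^*(\zeta)=\frac1{p(z)q(z)}\qquad\text{and}\qquad
\frac{p(z)^n}{q(z)^m}=\frac{p^*(\zeta)^m}{q^*(\zeta)^n}.
\]
Let $z$ tend to a zero of $pq$. The first identity forces $\zeta\to\infty$. The right side of the second then has a finite nonzero limit, since its numerator and denominator both have degree $mn$. So the rational function $p^n/q^m$ has neither zeros nor poles in $\CC$, and is constant. Comparing degrees gives $n^2=m^2$. Thus $(p/q)^n$ is constant, and so is $p/q$, contrary to the hypothesis.
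\end{proof}

\end{document}
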